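# Interplay between the LHC and a Linear Collider in Non-minimal Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combined LHC / Linear Collider analyses predict the heavy charginos and neutralinos from the light ones and then use LHC results to fix the SUSY parameters. They have so far assumed a definite model. We show at tree level that this programme can be carried out for any number of Higgs doublets and singlets and for arbitrary CP phases. The values of the second chargino mass, $M_2$ and $\mu$ inferred in the minimal model become sharp upper bounds in all these models. An LHC limit on further charginos turns them into two-sided determinations, and additional Higgs fields do not widen the ranges of $M_2$ and $\mu$. We also derive a bound on the heavy neutralino masses and an exact inequality linking a light-higgsino mass splitting to the mass of the next neutralino.

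## 1 Introduction

The LHC and an $e^+e^-$ Linear Collider (LC) would see different parts of a supersymmetric spectrum. The LC measures masses and couplings of the light electroweak states, while the LHC can find or exclude states well above the LC energy.

The standard example of their interplay is the analysis of Ref. [1], highlighted in Ref. [2]. For the SPS 1a point of the CP-conserving minimal model (MSSM), LC data predict the heavy charginos and neutralinos. An LHC measurement of the heaviest neutralino then sharpens the determination of $M_1$, $M_2$, $\mu$ and $\tan\beta$.

The underlying inversion formulae, including CP phases, are due to Refs. [3,4]. Ref. [4] also observed that within the MSSM the light chargino bounds the heavy chargino mass from above. Later studies added one-loop corrections [5], a full detector simulation for light higgsinos [6], and a benchmark in which the combined data reveal a singlet extension (NMSSM) [7]. All of them assume exactly two Higgs doublets and a specified neutralino sector. This cannot be checked with the light states alone, since further fields may lie beyond the reach of both machines.

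Mass bounds for general Higgs sectors are known [8,9]. They require vanishing or known gaugino masses, whereas here these masses are to be determined. We use the observation behind those bounds, that gaugino–higgsino mixing is fixed by the gauge-boson masses, but eliminate the Lagrangian parameters in favour of LC observables. To our knowledge the four results below are new in this generality.

The gain over Refs. [1–7] is independence of the model, not smaller experimental errors. All statements refer to the tree-level mass matrices and are exact in the mixing.

## 2 LHC / LC interplay for a general Higgs sector

### 2.1 Models and observables

We consider renormalisable, softly broken SUSY models with the Standard Model gauge group, conserved R parity and Majorana gaugino masses. They may contain any number of pairs of Higgs doublets and any number of gauge singlets, and all parameters may be complex.

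The chargino mass matrix is

$$
X=\begin{pmatrix}M_2&a^\dagger\\ b&\mu\end{pmatrix},\qquad |a|^2+|b|^2=2m_W^2,\qquad \tan\beta\equiv\frac{|b|}{|a|}. \tag{1}
$$

The vectors $a$ and $b$ contain the down- and up-type vacuum expectation values multiplied by the SU(2) coupling. The higgsino mass $\mu$ is an arbitrary square matrix. Its smallest singular value $\mu_1$ is the lightest higgsino mass parameter, equal to $|\mu|$ in the MSSM. The chargino masses are $m\equiv m_1\le m_2\le\dots$, with $m>0$.

We order the neutral fields as bino, wino, singlinos and doublet higgsinos. The neutralino mass matrix is then

$$
Y=\begin{pmatrix}N&V^T\\ V&D\end{pmatrix},\qquad N=\mathrm{diag}(M_1,M_2)\oplus N_0,\qquad D=-\begin{pmatrix}0&\mu^T\\ \mu&0\end{pmatrix}, \tag{2}
$$

with an arbitrary singlino block $N_0$. The bino and wino columns of $V$ have norms $|V_B|=m_Zs_W$ and $|V_W|=m_W$. With $\|\cdot\|$ the Frobenius norm, we write

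$$
\|V\|^2=m_Z^2+m_\lambda^2 .
$$

Thus $m_\lambda=0$ without singlets, and $m_\lambda=|\lambda|\times174$ GeV in the NMSSM. The neutralino masses are $n_1\le n_2\le\dots$. The orthonormal eigenvectors satisfy $Y\chi_i=n_i\chi_i^*$.

Let $\cos^2\phi_L$ and $\cos^2\phi_R$ be the wino fractions of the two chiral components of $\tilde\chi_1^\pm$, with $0<\phi_{L,R}<\pi/2$. All doublet higgsinos have the same gauge quantum numbers. The amplitude for $e^+e^-\to\tilde\chi_1^+\tilde\chi_1^-$ therefore depends on these angles exactly as in the MSSM, and they can be measured as in Ref. [3]. With $s_{L,R}=\sin\phi_{L,R}$ and $c_{L,R}=\cos\phi_{L,R}$, we define

$$
P=s_Lc_R,\quad Q=c_Ls_R,\quad A=P^2+Q^2,\quad B=2PQ,\quad S=s_L^2+s_R^2 .
$$

### 2.2 Prediction of heavy charginos from LC data

From the three LC observables $m,\phi_L,\phi_R$ we form

$$
\hat m=\frac{Bm+\sqrt{2Am_W^2-(A^2-B^2)m^2}}{A}, \tag{3}
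$$

$$
\hat M_2=m\,c_Lc_R+\hat m\,s_Ls_R,\qquad \hat\mu=m\,s_Ls_R+\hat m\,c_Lc_R . \tag{4}
$$

These are the values of $m_2$, $|M_2|$ and $|\mu|$ at a CP-conserving MSSM point that reproduces the data. We call it the reference point. Within the MSSM, $\hat m$ is the bound from $|\cos\Phi_\mu|\le1$ mentioned in Ref. [4].

**Result 1.** *In every model of Sect. 2.1, $\hat m$ is real and*

$$
m_2\le\hat m,\qquad |M_2|\le\hat M_2,\qquad \mu_1\le\hat\mu . \tag{5}
$$

*If $w_j$ is the sum of the left- and right-chiral wino fractions of the $j$-th chargino, then*

$$
\sum_{j\ge2}w_j\,(\hat m^2-m_j^2)=2\,(\hat M_2^2-|M_2|^2)\ge0 . \tag{6}
$$

*All three bounds in (5) are attained at the reference point. If $m_2=\hat m$, then $X$ is the reference matrix plus a block that does not mix with it.*

*Proof.* Let $e$ be the wino basis vector. Let $\ell,r$ be unit vectors with $X\ell=mr$ and $X^\dagger r=m\ell$. After rephasing the two charged wino fields we can write

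$$
e=c_L\ell+s_Le_L=c_Rr+s_Re_R ,
$$

with unit vectors $e_L\perp\ell$ and $e_R\perp r$. The unit vectors $f_L=s_L\ell-c_Le_L$ and $f_R=s_Rr-c_Re_R$ are orthogonal to $e$, so they are pure higgsinos.

Put $t=e_R^\dagger Xe_L$. Since $Xe_L\perp r$ and $X^\dagger e_R\perp\ell$,

$$
Xe_L=t\,e_R+x,\qquad X^\dagger e_R=t^*e_L+y ,
$$

where $x\perp e,f_R$ and $y\perp e,f_L$. The vectors $x,y$ describe the mixing with additional doublets and vanish in the MSSM. Applying $X$ to $e,f_L$ and $X^\dagger$ to $e,f_R$ gives

$$
\begin{aligned}
M_2&=m\,c_Lc_R+t\,s_Ls_R,\\
b&=(mQ-tP)f_R+s_Lx,\\
a&=(mP-t^*Q)f_L+s_Ry,\\
\mu f_L&=(m\,s_Ls_R+t\,c_Lc_R)f_R-c_Lx,\\
\mu^\dagger f_R&=(m\,s_Ls_R+t^*c_Lc_R)f_L-c_Ry .
\end{aligned} \tag{7}
$$

The constraint in (1) becomes

$$
2m_W^2=F(t)+s_L^2|x|^2+s_R^2|y|^2,\qquad F(t)=A(|t|^2+m^2)-2Bm\,\mathrm{Re}\,t . \tag{8}
$$

Hence $F(t)\le2m_W^2$. As $F(t)=A|t-Bm/A|^2+(A-B^2/A)m^2$, the root in (3) is real and

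$$
|t-Bm/A|\le\hat m-Bm/A . \tag{9}
$$

It follows that $|t|\le\hat m$, with equality only for $t=\hat m$. Eq. (7) then gives $|M_2|\le\hat M_2$. The reference point is the real $2\times2$ matrix with $t=\hat m$ and $x=y=0$. It obeys (1) because $F(\hat m)=2m_W^2$, and its singular values are $m$ and $\hat m$.

Evaluating $|Xe|^2+|X^\dagger e|^2$ in the mass basis and in the gauge basis gives

$$
\sum_jw_jm_j^2=2|M_2|^2+2m_W^2 . \tag{10}
$$

The same relation holds at the reference point, which has the same $m$ and $w_1$ and the same $\sum_{j\ge2}w_j=S>0$. Subtracting the two relations gives (6), and therefore $m_2\le\hat m$. If $m_2=\hat m$, Eq. (6) forces $|M_2|=\hat M_2$. Then $t=\hat m$, and $x=y=0$ by (8).

Finally, $\mu_1$ exceeds neither $|\mu f_L|$ nor $|\mu^\dagger f_R|$. We average the squares with weights $P^2/A$ and $Q^2/A$, so that $x$ and $y$ appear in the combination fixed by (8):

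$$
\mu_1^2\le|m\,s_Ls_R+t\,c_Lc_R|^2+\frac{c_L^2c_R^2}{A}\,[F(\hat m)-F(t)] .
$$

The terms in $|t|^2$ cancel, leaving

$$
\hat\mu^2-\mu_1^2\ge\gamma\,(\hat m-\mathrm{Re}\,t)\ge0,\qquad \gamma=Bm\left(1+\frac{2c_L^2c_R^2}{A}\right). \tag{11}
$$

This completes the proof. ∎

For a real $2\times2$ matrix, Eq. (8) is the test of supersymmetry proposed in Ref. [10]. Result 1 shows that CP phases and additional doublets can violate this test in only one direction. If the LHC excluded all further charginos up to $\hat m$, the whole class of models would be ruled out. By (6), the bound cannot be met merely by a state that does not mix with the wino.

Every CP-conserving MSSM point with $M_2\mu>m_W^2\sin2\beta$ is its own reference point. There $t=\pm m_2$, and in the basis of (7) one has $\det X=mt$. A negative $t$ would make the rephasing invariant $\det X/(X_{12}X_{21})$ negative, contrary to the assumption.

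SPS 1a is such a point. It is no longer a realistic spectrum, and we use it only for comparison with Ref. [1]. Its parameters $M_2=192.7$ GeV, $\mu=352.4$ GeV and $\tan\beta=10$ correspond to

$$
m=176.03\ \text{GeV},\qquad \cos2\phi_L=0.6625,\qquad \cos2\phi_R=0.8882 .
$$

Substitution in (3) gives $\hat m=378.5$ GeV, which is its heavy chargino mass.

### 2.3 Determination of SUSY parameters at LHC / LC

We now feed LHC information back into the LC analysis. Suppose it is known that $m_2\ge\Lambda$ for some $\Lambda\ge m$, either from an exclusion or from a measurement of the second chargino mass.

**Result 2.** *In every model of Sect. 2.1,*

$$
\begin{aligned}
\hat M_2^2-\tfrac S2\,(\hat m^2-\Lambda^2)&\le|M_2|^2\le\hat M_2^2,\\
\hat\mu^2-\left(1-\tfrac S2\right)(\hat m^2-\Lambda^2)&\le\mu_1^2\le\hat\mu^2 .
\end{aligned} \tag{12}
$$

*Moreover, for some $\tau\in[\Lambda,\hat m]$,*

$$
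\sqrt2\,m_W\sin\beta\ge|P\tau-Qm|,\qquad \sqrt2\,m_W\cos\beta\ge|Q\tau-Pm| . \tag{13}
$$

*For $\Lambda\ge\hat m-2Bm/A$, the ranges (12) are exactly those of the complex MSSM. Every $\beta$ that satisfies (13) with strict inequalities occurs in a model with four doublets.*

*Proof.* The lower bound on $|M_2|$ follows from (6) and $m_j\ge\Lambda$.

For a unit vector $f\perp e$ we have $|\ell^\dagger f|\le s_L$. Hence

$$
|\mu f|^2=|Xf|^2-|a^\dagger f|^2\ge\Lambda^2c_L^2+m^2s_L^2-|a|^2 .
$$

The same argument for $X^\dagger$ gives $\mu_1^2\ge\Lambda^2c_R^2+m^2s_R^2-|b|^2$. Adding the two bounds,

$$
2\mu_1^2\ge(2-S)\Lambda^2+Sm^2-2m_W^2 .
$$

For a $2\times2$ matrix with $m_2=\Lambda$ this is an equality. In particular $2\hat\mu^2=(2-S)\hat m^2+Sm^2-2m_W^2$, which yields the second line of (12).

Now set $\tau=\max(\Lambda,|t|)$, so that $\Lambda\le\tau\le\hat m$. From $|Xe_L|\ge\Lambda$ we get $|x|^2\ge\tau^2-|t|^2$. Using (7) and $s_L\ge P$,

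$$
|b|^2\ge(P|t|-Qm)^2+P^2(\tau^2-|t|^2)\ge(P\tau-Qm)^2 .
$$

The bound on $|a|$ follows in the same way. This proves (13).

It remains to show that the ranges are attained. On the boundary of the disc (9), $|t|$ takes every value between $|\hat m-2Bm/A|$ and $\hat m$. Since $B\le A$, we have $2Bm/A-\hat m\le Bm/A\le\Lambda$. Under the stated condition these values therefore cover $[\Lambda,\hat m]$. Each such $t$, with $x=y=0$, defines a complex MSSM point with $m_2=|t|$, and these points sweep out (12).

If (13) holds strictly, then $\tau<\hat m$, and by continuity we may assume $\tau>\Lambda$. Take two pairs of doublets and $t=\tau$. Choose $|x|$ and $|y|$ so that (7) gives the required $|b|$ and $|a|$. One element of the heavy $2\times2$ block of $X$ is still free. As it tends to infinity, $m_2\to\tau>\Lambda$. ∎

The intervals shrink linearly in $\hat m-\Lambda$. A null result at the LHC can thus determine SUSY parameters without any knowledge of the Higgs sector. For the SPS 1a values and $\Lambda=370$ GeV, substitution gives approximately

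$$
190.8\le|M_2|/\text{GeV}\le192.7,\qquad 344.3\le\mu_1/\text{GeV}\le352.4,\qquad 3.7\le\tan\beta\le11.9 .
$$

These intervals, like those below, use exact inputs and display only the remaining model dependence. Experimental errors must be added by varying the inputs. With the chargino-only accuracy of Ref. [1], $0.62\le\cos2\phi_L\le0.72$, those errors would dominate.

Radiative corrections have to be added as well. Suppose they are represented by an effective mass matrix with $|a|^2+|b|^2=2m_W^2(1+\delta)$. Results 1 and 2 then hold with this replacement. To first order $\hat m$ moves by $\delta\,m_W^2/(A\hat m-Bm)$, which is about 1.4 GeV per per cent for SPS 1a.

### 2.4 Heavy neutralinos

In Ref. [1] the LHC input is a neutralino mass. To treat this case we need one further LC observable, the bino fraction $\cos^2\phi_B>0$ of $\tilde\chi_1^0$. It governs the $e\tilde e_R\tilde\chi_1^0$ coupling, and a lower limit on it is sufficient. We define

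$$
\hat M_1=n_1+m_Zs_W\tan\phi_B ,
$$

$$
\epsilon=\hat M_1^2+\hat M_2^2+2\hat\mu^2+2m_Z^2+m_\lambda^2-\sum_{i=1}^4n_i^2 . \tag{14}
$$

**Result 3.** *In every model of Sect. 2.1,*

$$
(\hat M_1^2-|M_1|^2)+(\hat M_2^2-|M_2|^2)+2(\hat\mu^2-\mu_1^2)\le\epsilon , \tag{15}
$$

*and each bracket is non-negative. In particular $\epsilon\ge0$, which bounds $n_3^2+n_4^2$ from above by LC data and $m_\lambda$. Furthermore,*

$$
|M_2|\ge\hat M_2-\frac{s_Ls_R\,\epsilon}{2\gamma} ,
$$

*and (13) holds for some $\tau\in[\hat m-\epsilon/(2\gamma),\hat m]$.*

*Proof.* Let $h_1$ be the doublet part of $\chi_1$. The bino row of $Y\chi_1=n_1\chi_1^*$ reads

$$
M_1\chi_{1B}+V_B^Th_1=n_1\chi_{1B}^* .
$$

Since $|h_1|\le\sin\phi_B$, this gives $|M_1|\le\hat M_1$. The other two brackets are non-negative by Result 1.

We use Ky Fan's principle [11]: the sum of the $k$ smallest eigenvalues of a Hermitian matrix is at most its trace over any $k$ orthonormal vectors. Every singular value of $\mu$ occurs twice in $D$. There are therefore orthonormal doublet vectors $d_1,d_2$ with $|Dd_k|=\mu_1$. The trace of $Y^\dagger Y$ over the bino, the wino, $d_1$ and $d_2$ gives

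$$
\sum_{i=1}^4n_i^2\le|M_1|^2+|M_2|^2+m_Z^2+2\mu_1^2+|V^Td_1|^2+|V^Td_2|^2 .
$$

The last two terms sum to at most $\|V\|^2=m_Z^2+m_\lambda^2$. This proves (15).

Eqs. (11) and (15) imply $\mathrm{Re}\,t\ge\hat m-\epsilon/(2\gamma)$. The remaining claims follow from (7) with $\tau=|t|$. ∎

In the MSSM the trace inequality is an identity. At the reference point the only loss is therefore $\hat M_1^2-|M_1|^2$, which is small for a bino-like $\tilde\chi_1^0$.

SPS 1a has $n_i=96.17,\ 176.59,\ 358.81,\ 377.87$ GeV [1]. A bino fraction of at least 0.95 gives $\hat M_1=106.0$ GeV. For any number of doublets and $m_\lambda=0$, the LC then predicts

$$
\sqrt{(n_3^2+n_4^2)/2}\le369.4\ \text{GeV},
$$

to be compared with the actual value 368.5 GeV. Feeding back $n_3$ and $n_4$ gives approximately

$$
\begin{gathered}
99.1\le|M_1|/\text{GeV}\le106.0,\qquad 192.4\le|M_2|/\text{GeV}\le192.7,\\
351.4\le\mu_1/\text{GeV}\le352.4,\qquad 5.8\le\tan\beta\le10.5 .
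\end{gathered}
$$

If singlets with $m_\lambda\le122$ GeV ($|\lambda|\le0.7$) are allowed, the prediction relaxes to 379.3 GeV. The lower limits on $|M_2|$ and $\mu_1$ become 189.7 GeV and 340.7 GeV. Unlike the MSSM fit of Ref. [1], this feedback needs a value or a lower limit for both $n_3$ and $n_4$.

### 2.5 Light higgsinos

If the light states are nearly pure higgsinos, their wino fractions are hard to measure. The better observable is the splitting $\Delta=n_2-n_1$ [6]. In the MSSM with heavy, real gaugino masses one has $\Delta\simeq m_Z^2|c_W^2/M_2+s_W^2/M_1|$, see e.g. Ref. [12]. We now replace this expansion by exact inequalities for the general case.

Let $I=2T_3$ be the diagonal matrix with entries $\pm1$ on the two types of doublet higgsino and 0 elsewhere. The quantity $\zeta=|\chi_1^\dagger I\chi_2|$ is the strength of the $Z\tilde\chi_1^0\tilde\chi_2^0$ coupling, normalised to 1 for a pure higgsino pair. It can be measured in $e^+e^-\to\tilde\chi_1^0\tilde\chi_2^0$.

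**Result 4.** *In every model of Sect. 2.1 with $\zeta>1/2$,*

$$
\zeta^2\,(n_2-n_1)(n_3-n_2)\le m_Z^2+m_\lambda^2 . \tag{16}
$$

*If in addition $|M_2|>n_2$ and $n_3>n_2$, then*

$$
\zeta\,(n_2-n_1)\le\frac{m_W^2}{|M_2|-n_2}+\frac{m_Z^2s_W^2+m_\lambda^2}{(n_3-n_2)\sqrt{2\zeta-1}} . \tag{17}
$$

*Proof.* For a real diagonal matrix $O$ put $O_{ij}=\chi_i^\dagger O\chi_j$. The eigenvalue equation gives $\chi_i^T(YO\pm OY)\chi_j=n_iO_{ij}\pm n_jO_{ij}^*$, so that

$$
|n_i-n_j|\,|O_{ij}|\le|\chi_i^T(YO\pm OY)\chi_j| . \tag{18}
$$

For $O=I$ this is the familiar connection between Z and Goldstone couplings. For a projector it is the argument of the $\sin\theta$ theorem [13].

Let $\Pi$ be a diagonal projector, and put $\sigma=\Pi_{11}+\Pi_{22}$ and $T=\sum_{i\le2<j}|\Pi_{ij}|^2$. We use $\Pi^2=\Pi$ and $|\Pi_{12}|^2\le\Pi_{11}\Pi_{22}$, and sum the square of (18) over $i\le2<j$ and $j\le2<i$. This gives

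$$
\begin{gathered}
T=\sigma-\Pi_{11}^2-\Pi_{22}^2-2|\Pi_{12}|^2\ge\sigma(1-\sigma),\\
2(n_3-n_2)^2\,T\le\|Y\Pi-\Pi Y\|^2 .
\end{gathered} \tag{19}
$$

Split $\chi_i=(g_i,h_i)$ into its gaugino–singlino part and its doublet part, with $q_i=|g_i|^2$ and $p_i=1-q_i$. Take $\Pi$ to project on the first part. Then $\sigma=q_1+q_2$, and (19) gives

$$
(n_3-n_2)^2\,T\le\|V\|^2 .
$$

Since $D$ anticommutes with $I$, Eq. (18) for $O=I$ yields

$$
\zeta\Delta\le|h_2^TIVg_1+h_1^TIVg_2|\le\|V\|\;\|h_2g_1^T+h_1g_2^T\| . \tag{20}
$$

Orthogonality gives $h_1^\dagger h_2=-g_1^\dagger g_2=-\Pi_{12}$. The square of the last norm in (20) is therefore

$$
p_2q_1+p_1q_2-2|\Pi_{12}|^2=T+(q_1-q_2)^2 .
$$

Put $\eta=\sqrt{p_1p_2}$, so that $\eta\ge\zeta>1/2$ and $\sigma\le2-2\eta<1<4\eta^2$. Direct expansion shows that

$$
(1-\eta^2)\,\sigma(1-\sigma)-\eta^2(q_1-q_2)^2=q_1q_2\,(4\eta^2-\sigma)\ge0 .
$$

Together with $T\ge\sigma(1-\sigma)$, this gives $\zeta^2[T+(q_1-q_2)^2]\le T$. Hence

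$$
\zeta^4\Delta^2(n_3-n_2)^2\le\|V\|^2\,T\,(n_3-n_2)^2\le\|V\|^4 ,
$$

which is (16).

For (17), let $\omega$ be the summed wino fraction of $\chi_1$ and $\chi_2$. Put $\sigma'=\sigma-\omega$ and $k^2=m_Z^2s_W^2+m_\lambda^2$. Bessel's inequality gives $\sum_{i\le2}|h_i^Tv|^2\le|v|^2$ for any doublet vector $v$. Applying it with the Cauchy–Schwarz inequality to each column of $V$ in the middle expression of (20), we find

$$
\zeta\Delta\le m_W\sqrt\omega+k\sqrt{\sigma'} .
$$

The wino row of the eigenvalue equation gives $(|M_2|-n_i)|\chi_{iW}|\le|V_W^Th_i|$. Therefore $(|M_2|-n_2)\sqrt\omega\le m_W$.

Eq. (19) for the projector on the bino and the singlinos gives $(n_3-n_2)^2\sigma'(1-\sigma')\le k^2$. Here $1-\sigma'\ge1-\sigma\ge2\zeta-1$. Inserting the bounds on $\omega$ and $\sigma'$ proves (17). ∎

The constant $m_Z^2$ in (16) cannot be lowered. For given $n_1,n_2$ with $0<\Delta<m_Z$, consider the MSSM with $\tan\beta=1$, $\mu=n_2$ and $M_1=M_2=n_1+m_Z^2/\Delta$. The photino and one higgsino do not mix, and the remaining $2\times2$ block has eigenvalues $n_1$ and $M_2+\Delta$. Thus $n_3=M_2$ and $\zeta^2=m_Z^2/(m_Z^2+\Delta^2)$. The left side of (16) equals $m_Z^2(m_Z^2-\Delta^2)/(m_Z^2+\Delta^2)$, which tends to $m_Z^2$ for small $\Delta$.

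Eq. (17) lets an LHC result guide an energy upgrade of the LC. By (10), a chargino limit $\Lambda$ implies $|M_2|^2\ge S\Lambda^2/2-m_W^2$, where $S\simeq2$ for a higgsino-like light chargino.

As an example, take $n_2=160$ GeV, $\Delta=10$ GeV, $\zeta\ge0.98$ and $m_\lambda=0$. The LC alone gives $n_3\lesssim1.03$ TeV. If wino searches at a hadron collider establish $|M_2|\ge1.5$ TeV, this improves to $n_3\lesssim540$ GeV, for any number of doublets and any CP phases.
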